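# Exact Transverse Spin Diffusion in a Spin-Polarized Fermi Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic equation for transverse spin diffusion in a weakly polarized Fermi liquid is solved in closed form, for any scattering amplitude, any Landau parameters, and any values of $B/T$ and of the spin rotation parameter $\mu M_0$. The coefficient $D_\perp$ always exceeds the single-relaxation-time value $D_0\propto 1/(T^2+T_a^2)$. The excess is at most 12.4% when the Brooker–Sykes parameter is at or above its s-wave value, and this bound is sharp. Two results go beyond leading order in $T$ and $B$. For any Born potential, the first correction to the relaxation rate is an explicit cubic term. For dilute $^3$He-$^4$He solutions, the anisotropy temperature is obtained in closed form at arbitrary partial polarization.

PACS numbers: 67.65.+z, 67.60.Fp, 71.10.Ay

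---

The Pauli principle confines collisions in a degenerate Fermi liquid to a thermal shell, so that spin diffusion grows as $T^{-2}$ on cooling. For an unpolarized liquid the coefficient of this law is known exactly for any interaction [1,2]. Polarization opens the region between the two Fermi surfaces to collisions that relax *transverse* spin currents, and $D_\perp$ is then expected to saturate [3,4]. Experiments are analyzed with the law

$$D_\perp\propto 1/(T^2+T_a^2).\tag{1}$$

Saturation was disputed [5,6], but Akimoto *et al.* [7] observed it in $^3$He-$^4$He, with $T_a=4.26\pm0.18$ mK at 14.75 T. They worked at the concentration $x_c\approx3.8\%$ where $\mu M_0$ changes sign.

The theory behind Eq. (1) is less complete than that of the unpolarized liquid. Mullin and Jeon used a variational solution [4]. Mineev treated a general collision integral, but assumed the energy dependence of the distribution [8]. The closest work to ours is that of Golosov and Ruckenstein [9]. They solved the weakly polarized s-wave gas in two overlapping limits, $|\mu M_0|\gg1$ and very small $B/T$, and treated arbitrary polarization at $T=0$. An s-wave gas, however, has no critical concentration. Recent work on the related problem of electrical conductivity solves the kinetic equation exactly at frequencies well below $T$ [10], and uses a relaxation time at higher frequencies [11].

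In this paper we solve the transverse problem for an arbitrary isotropic Fermi liquid in three dimensions, with no assumption about the form of the distribution. We use the solution to bound the departure from Eq. (1). We then remove the restriction to weak polarization for dilute solutions. Quasiclassical kinetic theory is our starting point, and we do not reexamine its foundations.

We set $\hbar=k_B=1$ and define

$$h=\gamma B/2,\qquad \theta=\pi T,\qquad T_a=h/\pi,\qquad \kappa_n^2=h^2+n^2\theta^2,$$

with $\gamma$ the magnitude of the gyromagnetic ratio. (Ref. [8] has $h/(1+F_0^a)$ in place of $h$; the method of solution does not depend on the value of $h$.) The molecular field supplies two frequencies,

$$\Omega_0=\frac{2hF_0^a}{1+F_0^a},\qquad \Omega_1=\frac{2hF_1^a}{3+F_1^a},$$

which are equal at $x_c$. Collisions enter through a strength $g$ and the Brooker–Sykes parameter $\lambda$, both defined below. The single-relaxation-time approximation gives

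$$\tau_0^{-1}=\tfrac43 g(1-\lambda)\pi^2(T^2+T_a^2),\qquad D_0=\tfrac13v_F^2(1+F_0^a)\tau_0 .$$

We shall show that the complex coefficient measured by spin echoes [12] is exactly

$$\mathfrak D\equiv\frac{D_\perp}{1+i\mu M_0}=\frac{D_0}{R(z)+i(\Omega_0-\Omega_1)\tau_0},\qquad z=\frac{i\Omega_0}{g},\tag{2}$$

$$R(z)=\frac34\left[1-\frac{\int_0^\infty Q\,\phi_0''\,dt}{\kappa_1^2\int_0^\infty Q\,\phi_0\,dt}\right].\tag{3}$$

Here

$$\phi_0=\frac{\theta\sin ht}{h\sinh\theta t},\qquad Q=P_\nu^{-k/\theta}(\coth\theta t),\qquad \nu(\nu+1)=2\lambda,\qquad k^2=\kappa_1^2+z,$$

where $P$ is the associated Legendre function and $\mathrm{Re}\,k>0$. At $T=0$ one takes $Q=t^{1/2}K_{\nu+1/2}(kt)$.

Let $n(x,\hat{\mathbf p})=n_s+\vec n\cdot\vec\sigma$ be the distribution matrix at quasiparticle energy $x$. In the frame rotating at the Larmor frequency, its equilibrium value is diagonal, with entries $f_{\uparrow,\downarrow}=f(x\mp h)$, where $f$ is the Fermi function. A steady state obeys [13]

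$$\mathbf v\cdot\nabla n+i[\Sigma,n]=\tfrac12\{1-n,\Sigma_{\rm in}\}-\tfrac12\{n,\Sigma_{\rm out}\}.\tag{4}$$

The $l$th angular harmonic of the molecular field $\Sigma$ is that of $\int\vec n\cdot\vec\sigma\,dx$ multiplied by $F_l^a/(2l+1+F_l^a)$. Up to a common factor, the spin density and spin current are the angular averages of $(1+F_0^a)^{-1}\int\vec n\,dx$ and $\int\mathbf v\,\vec n\,dx$.

The most general spin-conserving amplitude is $U+U'P_{12}$, where $P_{12}$ exchanges spins and $U,U'$ are real functions of the scattering angles. With $\bar n=1-n$ it gives

$$\Sigma_{\rm in}(1)=\int\!\big[U^2n_3\,\mathrm{Tr}(\bar n_2n_4)+U'^2n_4\,\mathrm{Tr}(\bar n_2n_3)+UU'(n_3\bar n_2n_4+n_4\bar n_2n_3)\big].$$

The integral covers energies with $x_1+x_2=x_3+x_4$. It includes the usual average over collision geometries, written below as an overbar, and constants are absorbed in $U$ and $U'$. Interchanging $n$ and $\bar n$ gives $\Sigma_{\rm out}$.

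To linearize, give $n$ a small $\uparrow\downarrow$ element $u(x)\,\hat{\mathbf p}\cdot\mathbf e$, with $u$ even and $\mathbf e$ a fixed vector. The traces do not change to first order. Varying $n_3$, $n_4$ and $n_2$ produces the weights

$$W_3=2U^2+2UU',\qquad W_4=2U'^2+2UU',\qquad W_2=-2UU'.$$

In each term $h$ cancels from the integral over the two remaining Fermi factors. That integral is $\Lambda(x_1-x_3)$, $\Lambda(x_1-x_4)$ or $\Lambda(x_1+x_2)$, where $\Lambda(y)=y\,n_B(y)$ and $n_B$ is the Bose function. Define

$$2g=\sum_j\overline{W_j},\qquad 2g\lambda=\sum_j\overline{W_j\,\hat{\mathbf p}_1\cdot\hat{\mathbf p}_j}.$$

Omitting the factor $\hat{\mathbf p}\cdot\mathbf e$, we have

$$\delta\Sigma_{\rm in}=2g\lambda\!\int\!\Lambda(x-y)u(y)\,dy,\qquad \delta\Sigma_{\rm out}=-2g\lambda\!\int\!\Lambda(y-x)u(y)\,dy.$$

In equilibrium, $\Sigma_{\rm in}+\Sigma_{\rm out}=g[(x\mp h)^2+\theta^2]$. The right side of Eq. (4) is therefore $-gLu$, where

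$$Lu=(x^2+\kappa_1^2)u-2\lambda\int(x-y)\Big[n_B(x-y)+\tfrac12f_\uparrow(x)+\tfrac12f_\downarrow(x)\Big]u(y)\,dy.\tag{5}$$

Momentum conservation gives

$$g(1-\lambda)=\overline{U^2(1-\hat{\mathbf p}_1\cdot\hat{\mathbf p}_3)+U'^2(1-\hat{\mathbf p}_1\cdot\hat{\mathbf p}_4)}.$$

Since $2g\ge\overline{U^2+U'^2}$, it follows that $-3\le\lambda<1$. For s-wave scattering $\lambda=-1/3$.

Put $w=f_\uparrow-f_\downarrow$, $\langle X\rangle=\int wX\,dx/2h$ and $\mathcal L\psi=w^{-1}L(w\psi)$. The kernel in Eq. (5) equals $w(x)S(x,y)$, with

$$S=\frac{(x-y)\left[\cosh\frac{x+y}{2T}+\cosh\frac hT\cosh\frac{x-y}{2T}\right]}{2\sinh\frac hT\,\sinh\frac{x-y}{2T}}.$$

This is positive and symmetric, so $\mathcal L$ is symmetric for the scalar product $\langle\psi_1^*\psi_2\rangle$.

For a small, slowly varying tilt $m(\mathbf r)$ of the magnetization, write $n_{\uparrow\downarrow}=w\,[m-\psi(x)\,\mathbf v\cdot\nabla m]$. To first order in the gradient, Eq. (4) gives

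$$(g\mathcal L+i\Omega_0)\psi-i\Omega_1\langle\psi\rangle=1,\qquad \mathfrak D=\tfrac13v_F^2(1+F_0^a)\langle\psi\rangle .$$

Hence $1/\langle\psi\rangle=g/G-i\Omega_1$, where $G(z)=\langle(\mathcal L+z)^{-1}1\rangle$. This is Eq. (2) if $R$ is defined by

$$1/G=z+\tfrac43(1-\lambda)\kappa_1^2R.\tag{6}$$

To find $G$ we pass to $\hat\psi(t)=\langle\psi e^{ixt}\rangle$. Fourier transformation was also the method of Refs. [1,2,9], but here no factor $\cosh(x/2T)$ is extracted first. Let $s=\theta^{-1}\sinh\theta t$ and $c=\theta\coth\theta t$. For $t\ne0$, the transforms of $\tanh(x/2T)$ and $\coth(x/2T)$ are $2i/s$ and $2ic$. It follows that $\hat1=\phi_0$, and that on even functions Eq. (5) becomes

$$\mathcal L\hat\psi=-\hat\psi''+\kappa_1^2\hat\psi+2\lambda\left[\frac{\hat\psi}{s^2}+\hat\psi(0)\Big(\frac{\cos ht}{s}\Big)'\right].\tag{7}$$

This operator is tridiagonal in the hyperspherical Bessel functions, whose ladder structure is known [14]. Define them by

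$$\kappa_{n+1}\phi_{n+1}=nc\,\phi_n-\phi_n',$$

starting from $\phi_{-1}=\cos ht/(hs)$. Because $c'=\theta^2-c^2$,

$$[\partial_t+(n+2)c][nc-\partial_t]-[(n-1)c-\partial_t][\partial_t+(n+1)c]=\kappa_{n+1}^2-\kappa_n^2 .$$

Induction then gives $\kappa_n\phi_{n-1}=\phi_n'+(n+1)c\,\phi_n$, the case $n=0$ being immediate. With $e_n=(2n+1)^{1/2}\phi_n$ and $\beta_n^2=\kappa_n^2/(4n^2-1)$, these relations read

$$e_n'=n\beta_ne_{n-1}-(n+1)\beta_{n+1}e_{n+1}\quad(n\ge0),\qquad c\,e_n=\beta_ne_{n-1}+\beta_{n+1}e_{n+1}\quad(n\ge1).\tag{8}$$

The first relation shows that $i^ne_n$ is the transform of a polynomial $p_n$ of degree $n$, with $xp_n=n\beta_np_{n-1}+(n+1)\beta_{n+1}p_{n+1}$. The second forces $\langle p_n\rangle=i^ne_n(0)=0$ for $n\ge1$, because $c$ diverges at $t=0$. Together these facts make the $p_n$ orthonormal. They are complete because $w$ decays exponentially.

Now apply Eq. (8) twice in Eq. (7), using $s^{-2}=c^2-\theta^2$. The term in $\hat\psi(0)$ contributes only for $n=0$, where it removes $\phi_{-1}$:

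$$c^2e_0+(\cos ht/s)'=(\beta_1^2-h^2)e_0+\beta_1\beta_2e_2 .$$

For even $n$, with $N=n(n+1)$ and $b_{-2}=0$, we obtain

$$\mathcal Le_n=a_ne_n-b_ne_{n+2}-b_{n-2}e_{n-2},$$

$$a_n=\frac{(6N-4+4\lambda)h^2+[2N^2+4(1-\lambda)(N-1)]\theta^2}{4N-3},\qquad b_n=[(n+1)(n+2)-2\lambda]\,\beta_{n+1}\beta_{n+2}.$$

In particular $ga_0=1/\tau_0$. Eliminating the components $n\ge2$ gives

$$R(z)=1-\cfrac{b_0^2/a_0}{z+a_2-\cfrac{b_2^2}{z+a_4-\cdots}}\;.\tag{9}$$

Equation (1) is the lowest truncation, $R=1$.

To justify the inversion we need a lower bound on $\mathcal L$. The inequality of the arithmetic and geometric means gives

$$\kappa_j\kappa_{j+1}\le j(j+1)\theta^2+\Big[1+\frac1{2j(j+1)}\Big]h^2 .$$

For any coefficient vector $\xi$, with $|\xi|$ taken componentwise, it follows that

$$(\xi,\mathcal L\xi)\ge\theta^2(|\xi|,J|\xi|)+h^2(|\xi|,J'|\xi|).\tag{10}$$

Here $J$ is the matrix at $h=0$, $\theta=1$. The matrix $J'$ is that at $T=0$, $h=1$, with each $b_n$ multiplied by $1+1/[2(n+1)(n+2)]$.

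For $\lambda\le0$ we have $J\ge1$. Indeed, its integral kernel is $(x-y)/\sinh[(x-y)/2T]$ between identical factors in $x$ and $y$, and this function has a positive Fourier transform. Its value of $R(0)$ is $3/[4C(\lambda)]$, where [1]

$$C(\lambda)=\frac{1-\lambda}4\sum_{j\ge0}\frac{4j+3}{m_j(m_j-\lambda)},\qquad m_j=(j+1)(2j+1).$$

Table I lists the entries of $J'$ for two values of $\lambda$. In both cases $a_n$ increases and $b_n$ decreases for $n\ge2$. By backward induction in Eq. (9) at $z=0$, every denominator exceeds 1.40 when $\lambda=-1/3$. When $\lambda=-3$, those with $n\ge4$ exceed 1.27 and that with $n=2$ exceeds 0.82. This gives the tabulated bounds on $R(0)$. The inequalities survive a small downward shift of the diagonal, so $J'$ has a positive lower bound.

**TABLE I.** Entries of $J'$, and values of $R(0)$ for the two matrices in Eq. (10).

| $\lambda$ | $a_0$ | $a_2$ | $a_{n\ge4}$ | $b_0^2$ | $b_2^2$ | $b_{n\ge4}^2$ | $R$ for $J'$ | $R$ for $J$ |
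|---|---|---|---|---|---|---|---|---|
| $-1/3$ | $16/9$ | $92/63$ | $>1.48$ | $20/81$ | $<0.079$ | $<0.069$ | $>0.90$ | $0.890$ |
| $-3$ | $16/3$ | $20/21$ | $>1.35$ | $20/9$ | $<0.160$ | $<0.095$ | $>0.49$ | $0.778$ |

At $\lambda=1$ we have $a_0=b_0=0$, so $\mathcal L1=0$. The quadratic form is then proportional to $\iint w(x)w(y)S\,|\psi(x)-\psi(y)|^2$, which is nonnegative. Since $\mathcal L$ is affine in $\lambda$, it has a positive lower bound for each $\lambda$ in $[-3,1)$. Moreover $\mathcal L-x^2$ is bounded, because the $\beta_n$ are. Polynomials are thus a core for $\mathcal L$, and the truncations of Eq. (9) converge for $\mathrm{Re}\,z\ge0$.

We can now derive Eq. (3). Let $(\mathcal L+z)\psi=1$, so that $\hat\psi(0)=G$, and put $\varphi=\hat\psi-G\phi_0$. This function is even and smooth, with bounded derivatives, and it is $O(t^2)$ at the origin. Since $\mathcal L\phi_0$ is affine in $\lambda$ and vanishes at $\lambda=1$, it equals $(1-\lambda)(\kappa_1^2\phi_0-\phi_0'')$. Equation (7) becomes

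$$-\varphi''+\Big(k^2+\frac{2\lambda}{s^2}\Big)\varphi=\phi_0-G\big[z\phi_0+(1-\lambda)(\kappa_1^2\phi_0-\phi_0'')\big].\tag{11}$$

In the variable $\coth\theta t$ the homogeneous equation is Legendre's, and $Q$ is the solution that decays as $e^{-kt}$. Near the origin $Q=O(t^{-\mathrm{Re}\,\nu}|\ln t|)$, where $\nu=-\frac12+(\frac14+2\lambda)^{1/2}$ has real part below 1.

Multiply Eq. (11) by $Q$ and integrate by parts over $t>0$. The boundary terms vanish at both ends, so the left side gives zero. Solving for $1/G$ and using Eq. (6) yields Eq. (3). Both integrals are analytic in $z$, and any common zero is removable.

We have checked the solution in three cases where the answer follows by other means. (1) For $\lambda=z=h=0$, Eq. (3) gives $R=9/\pi^2$, the Brooker–Sykes value. (2) For $\lambda=z=T=0$, direct inversion gives $R=3/\pi=0.95493$, and the first truncations of Eq. (9) are $1$, $0.95625$ and $0.95497$. (3) For $|z|\to\infty$ we find $R\to1$, which recovers the high-field result of Ref. [9].

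The main consequence is a two-sided bound on $D_\perp$. By the spectral theorem for the block $n\ge2$,

$$R(iy)=1-\int\frac{d\rho(E)}{E+iy},\tag{12}$$

where $\rho$ is a positive measure on $E>0$ with total mass $b_0^2/a_0$. Thus $\mathrm{Re}\,R$ rises monotonically from $R(0)$ to 1 as $|\Omega_0|$ increases.

Next, $a_0R(0)$ is the minimum of $(\xi,\mathcal L\xi)$ subject to $\xi_0=1$. It is therefore concave in $\lambda$, and it vanishes at $\lambda=1$. Since $a_0\propto1-\lambda$, $R(0)$ is nondecreasing in $\lambda$. At each tabulated $\lambda$, Eq. (10) shows that $R(0)$ is at least the smaller of the last two entries in Table I. Because $D_\perp=D_0/\mathrm{Re}\,R$, we conclude that

$$1<\frac{D_\perp}{D_0}\le\tfrac43C(-\tfrac13)\approx1.124\qquad(\lambda\ge-\tfrac13),\tag{13}$$

for all $B/T$ and all Landau parameters. The upper value is reached by the s-wave gas as $B\to0$. For every interaction whatever, $D_0<D_\perp<2.1D_0$.

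Equation (12) also gives an error estimate that does not involve $\lambda$:

$$|R-1|\le\frac{b_0^2/a_0^2}{|\Omega_0|\tau_0}=\frac{4T^2+T_a^2}{20\,(T^2+T_a^2)}\,\frac1{|\Omega_0|\tau_0}.\tag{14}$$

The accuracy of Eq. (1) is therefore controlled by $\Omega_0\tau_0$, which can be large even where $\mu M_0$ vanishes. The reason is that $\Omega_1$ acts only on the lowest energy moment. At $x_c$ it cancels the precession of that moment, while all the others still precess at $\Omega_0$.

The cancellation is itself incomplete. When $\Omega_0=\Omega_1\neq0$, Eq. (2) gives $\mu M_0=\mathrm{Im}\,R/\mathrm{Re}\,R$, which is nonzero and has the sign of $\Omega_0$. For large $|\Omega_0|\tau_0$ its magnitude approaches the right side of Eq. (14). The concentration at which spin rotation vanishes thus depends on temperature even if the Landau parameters do not.

So far we have worked to leading order in $T/E_F$ and $h/E_F$. To go further, we take a parabolic spectrum and a smooth, bounded potential $V(q)$ in the Born approximation. We evaluate the lowest moment $1/\tau_0$, which is the golden-rule relaxation rate [15] of $\sum p_zc^\dagger_{\mathbf p\downarrow}c_{\mathbf p\uparrow}$.

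Commuting this operator with the interaction generates the processes $1{\uparrow}+2\sigma\to3{\downarrow}+4\sigma$, with amplitude $q_zV(q)-q_z'V(q')$. Here $\mathbf q=\mathbf p_3-\mathbf p_1$, and $\mathbf q'$ follows by interchanging the identical pair: 1 and 2 if $\sigma={\uparrow}$, or 3 and 4 if $\sigma={\downarrow}$. At the Larmor frequency kinetic energy is conserved, so $\mathbf q\cdot\mathbf q'=0$ and the interference term averages to zero.

At any temperature and polarization, then, $1/\tau_0\propto\mathcal N/\chi$, where $\chi=\int\epsilon^{3/2}(f_\uparrow-f_\downarrow)\,d\epsilon$ and

$$\mathcal N=\sum_\sigma\int\!d^4\epsilon\;\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,\mathcal K\,\big[f_{1\uparrow}f_{2\sigma}\bar f_{3\downarrow}\bar f_{4\sigma}-(f\leftrightarrow\bar f)\big].\tag{15}$$

The factor $\mathcal K=\int q^2V^2dq$ is integrated over the transfers allowed by the four kinetic energies $\epsilon_j$.

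For the first correction, write $\epsilon_{3,1}=\bar\mu+x\pm\eta/2$ and $\epsilon_{2,4}=\bar\mu+x'\pm\eta/2$, where $\bar\mu$ is the mean chemical potential. The allowed transfers satisfy

$$\frac{q^2}{8m^*}+\frac{m^*\eta^2}{2q^2}\le\bar\mu+\min(x,x').$$

The lower limit on $q$ contributes only at third order in $1/E_F$, while $\bar\mu$ and $\chi/h$ change only at second order. The upper limit gives

$$\mathcal K\propto1+\frac{3\alpha}{2E_F}\min(x,x'),\qquad \alpha=\frac{(2k_F)^3V(2k_F)^2}{3\int_0^{2k_F}q^2V^2dq}.$$

With $w_a(x)=f(x-a)-f(x+a)$ and $\sigma=\pm1$, the bracket in Eq. (15) equals

$$w_{h+\eta/2}(x)\,w_{\eta/2}(x'-\sigma h)\,[n_B(\eta)-n_B(\eta+2h)].$$

After the sum on $\sigma$, the means of $x$ and $x'$ vanish, so $\min(x,x')$ may be replaced by $-|x-x'|/2$. Interchanging the identical pair leaves the bracket unchanged and turns $|x-x'|$ into $|\eta|$.

Integration over $x$ and $x'$ leaves the weight $\eta(\eta+2h)[n_B(\eta)-n_B(\eta+2h)]$. It is symmetric about $\eta=-h$ and has integral $4h\kappa_1^2/3$. Using $|\eta|=-\eta+2\max(\eta,0)$, we find

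$$\frac1{\tau_0}\propto\pi^2(T^2+T_a^2)\Big(1-\frac{3\alpha h}{4E_F}\Big)-\frac{9\alpha T^3}{4E_F}\Big[2\ell_3+\frac{3T}{h}\ell_4\Big],\qquad \ell_j=\zeta(j)-\mathrm{Li}_j(e^{-2h/T}).\tag{16}$$

The relative error is $O(\kappa_1^2/E_F^2)$. Cubic terms are familiar in unpolarized liquids [16]. Equation (16) gives their full field dependence in this model, where they come entirely from backscattering.

For dilute solutions we can treat any partial polarization. Here $V$ is constant. The molecular field is first order in $V$ and independent of momentum, while collisions are second order. As noted in Ref. [9], the lowest moment is then exact as $V\to0$. Hence $1/D_\perp\propto\mathcal NM/\chi^2$, with $M=\int\epsilon^{1/2}(f_\uparrow-f_\downarrow)\,d\epsilon$.

Symmetrizing over the identical pair replaces $q^2$ by $|\mathbf p_1-\mathbf p_2|^2/2$. At fixed energies the total momentum is uniformly distributed between $p_{\max}-p_{\min}$ and $p_{\max}+p_{\min}$. Integrating over it gives

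$$\mathcal K\propto\epsilon_{\min}^{1/2}\big(\epsilon_{\max}+\tfrac53\epsilon_{\min}\big).$$

Choose units in which the two Fermi energies are 1 and $d^2$, with $0<d<1$, and let $r^2=\max(2d^2-1,0)$. At $T=0$ the lowest energy $\epsilon$ belongs to particle 3 if $\sigma={\uparrow}$, and to particle 2 if $\sigma={\downarrow}$. The other three particles share an excitation energy $e_\uparrow=1-\epsilon$ or $e_\downarrow=\epsilon+1-2d^2$. They have phase space $e_\sigma^2/2$ and mean share $e_\sigma/3$. Thus $\mathcal N$ reduces to

$$Y=\int_{d^2}^1\frac{e_\uparrow^2\sqrt\epsilon}{2}\Big(1+\frac{e_\uparrow+5\epsilon}3\Big)d\epsilon+\int_{r^2}^{d^2}\frac{e_\downarrow^2\sqrt\epsilon}{2}\Big(1+\frac{5\epsilon-e_\downarrow}3\Big)d\epsilon$$

$$=\tfrac{128}{945}-\tfrac2{45}d^3(1-d^2)(5+2d^2+17d^4)-\tfrac{16}{945}(1+7d^2)r^7.\tag{17}$$

This reproduces the zero-temperature rate of Ref. [9]. Its expansion near $d=1$ also confirms Eq. (16) at $T=0$, $\alpha=1$.

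To obtain the $T^2$ term, note that Eq. (15) is linear in each of its four Fermi functions. Each is a step averaged over a chemical potential of variance $\pi^2T^2/3$. Therefore $\mathcal N=Y+\pi^2T^2Z/6+o(T^2)$, where $Z$ is the sum of the second derivatives of the zero-temperature integral with respect to the four chemical potentials separately.

Three of these potentials shift $e_\sigma$. The one belonging to the most energetic particle also shifts the 1 in the parentheses of Eq. (17). Together they contribute

$$\int_{d^2}^1\sqrt\epsilon\,(4+4\epsilon)\,d\epsilon+\int_{r^2}^{d^2}\sqrt\epsilon\,(2+2d^2+4\epsilon)\,d\epsilon .$$

The fourth moves the end point $\epsilon=d^2$. It contributes the slope there of the second integrand in Eq. (17), minus that of the first. The sum is

$$Z=\frac{64}{15}-\frac{1-15d^2+3d^4+11d^6}{6d}-\frac4{15}(17d^2-1)r^3 .$$

At fixed density and field, both chemical potentials also shift by $-\pi^2T^2/(12d)$. Including this shift, the Sommerfeld expansion gives $\delta M=-(1-d)/d$ and $\delta\chi=-(1-d)^3/(2d)$, in units of $\pi^2T^2/6$. Finally, the zero-temperature $\mathcal N$ is homogeneous of degree $9/2$ in the Fermi energies.

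Collecting terms gives $1/D_\perp\propto1+(T/T_a^*)^2+o(T^2)$, with the anisotropy temperature

$$\Big(\frac{\gamma B}{2\pi T_a^*}\Big)^2=\frac{(1-d^2)^2}{24}\left\{\frac ZY-\frac1{2d}\Big[\frac92+\frac{(1-d^2)Y'}{2dY}+\frac3{1+d+d^2}-\frac{5(1-d)^3}{1-d^5}\Big]\right\},\tag{18}$$

where $Y'=\partial Y/\partial d$. The right side tends to 1 as $d\to1$. Table II shows that the weak-polarization value remains accurate to a few percent at polarizations as high as 95%. It then fails qualitatively. The right side of Eq. (18) changes sign between $d=0.09$ and $d=0.08$, near 99.9% polarization. There $T_a^*$ diverges, and beyond that point $D_\perp$ initially *increases* with temperature.

**TABLE II.** Anisotropy temperature of a dilute solution, from Eq. (18). The polarization is $(1-d^3)/(1+d^3)$.

| $d$ | 0.8 | 0.6 | 0.4 | 0.3 | 0.2 | 0.1 |
|---|---|---|---|---|---|---|
| Polarization | 0.32 | 0.64 | 0.88 | 0.947 | 0.984 | 0.998 |
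| $2\pi T_a^*/\gamma B$ | 1.004 | 1.014 | 1.002 | 1.033 | 1.15 | 2.3 |

We return to the experiment of Ref. [7], for which $\gamma B/2\pi=3.65$ mK. The fitted $T_a$ corresponds to a rise of $D_\perp/D_0$ by a factor $1.29\pm0.09$ between 1.73 and 30 mK. If $\lambda\ge-1/3$, Eq. (13) shows that leading-order kinetics can supply at most a factor 1.124, whatever the Landau parameters. The cubic term has the required sign and a comparable size. With $E_F\approx0.28$ K, Eq. (16) lowers the rate by a fraction $0.03\alpha$ at 1.73 mK and $0.18\alpha$ at 30 mK. Higher orders need not be small at 30 mK, so this estimate does not establish the origin of the excess. It does indicate that a fit to Eq. (1) over this range can carry a systematic error as large as the quoted uncertainty.

Two limitations remain. Equation (4) omits the energy dependence of the molecular field, which could compete with collisions if $F_0^a$ itself were nearly zero and $T\lesssim h$. Also, Ref. [7] found that $\mu M_0/D_\perp$ varies linearly with temperature. Our solution shows that this ratio is not constant at $x_c$, but for $|\Omega_0|\tau_0\gg1$ its variation is proportional to $(T^2+T_a^2)(4T^2+T_a^2)$. The linear dependence is not explained here.

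---

[1] G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968); J. Sykes and G. A. Brooker, Ann. Phys. (N.Y.) **56**, 1 (1970).

[2] H. Højgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. **27A**, 532 (1968).

[3] A. E. Meyerovich, Phys. Lett. **107A**, 177 (1985); A. E. Meyerovich and K. A. Musaelian, Phys. Rev. Lett. **72**, 1710 (1994).

[4] J. W. Jeon and W. J. Mullin, Phys. Rev. Lett. **62**, 2691 (1989); W. J. Mullin and J. W. Jeon, J. Low Temp. Phys. **88**, 433 (1992).

[5] I. A. Fomin, JETP Lett. **65**, 749 (1997).

[6] G. Vermeulen and A. Roni, Phys. Rev. Lett. **86**, 248 (2001).

[7] H. Akimoto, D. Candela, J. S. Xia, W. J. Mullin, E. D. Adams, and N. S. Sullivan, arXiv:cond-mat/0209222; Phys. Rev. Lett. **90**, 105301 (2003). Measured values are taken from the September 2002 preprint, which quotes 3.73 mK for the theoretical $T_a$.

[8] V. P. Mineev, Phys. Rev. B **69**, 144429 (2004); arXiv:cond-mat/0507675.

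[9] D. I. Golosov and A. E. Ruckenstein, Phys. Rev. Lett. **74**, 1613 (1995); J. Low Temp. Phys. **112**, 265 (1998). The zero-temperature rate is Eq. (29) of the second paper. These papers also give the s-wave ratio 0.890 of Table I, and show for that gas that $\mu M_0/D_\perp$ is not constant.

[10] T. Kiliptari, V. I. Yudson, and D. L. Maslov, arXiv:2605.21774.

[11] S. Bhattacharjee, T. Kiliptari, and D. L. Maslov, arXiv:2605.26207.

[12] A. J. Leggett, J. Phys. C **3**, 448 (1970).

[13] J. W. Serene and D. Rainer, Phys. Rep. **101**, 221 (1983).

[14] L. Infeld and T. E. Hull, Rev. Mod. Phys. **23**, 21 (1951); L. F. Abbott and R. K. Schaefer, Astrophys. J. **308**, 546 (1986). Orthogonal polynomials in energy have been used for the unpolarized gas by P.-L. Taillat and H. Kurkjian, arXiv:2502.03423, and H. Kurkjian, arXiv:2512.17379.

[15] W. Götze and P. Wölfle, Phys. Rev. B **6**, 1226 (1972).

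[16] V. J. Emery, Phys. Rev. **170**, 205 (1968); K. S. Dy and C. J. Pethick, Phys. Rev. **185**, 373 (1969).
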